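\documentclass{autart}
\usepackage{natbib}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}
\newcommand{\oprocend}{\relax\ifmmode\else\unskip\hfill\fi\hbox{$\bullet$}}
\newcommand{\longthmtitle}[1]{\mbox{}\textup{\textbf{(#1)}}}

\begin{document}

\begin{frontmatter}

\title{Static event-triggered average consensus: the exact Zeno-free
  range and a uniform convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This paper studies the static event-triggered consensus law of
  Nowzari and Cort\'es on weight-balanced, strongly connected digraphs.
  Those authors prove exponential convergence for threshold parameters
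  $\sigma<1$, using an auxiliary trigger to exclude Zeno behavior, and
  ask whether that trigger is needed. We show that it is not. For every
  $\sigma\in(0,1]$, the static law alone generates a number of events
  per unit time that is bounded independently of the initial condition.
  It also converges exponentially at a rate of at least an absolute
  constant times the algebraic connectivity, uniformly in $\sigma$ and
  in the graph. The range $(0,1]$ cannot be enlarged: for each
  $\sigma\in(1,4)$ we construct an undirected network with a Zeno
  execution, and for $\sigma\ge4$ two agents already fail to agree. We
  also give an exponential rate for a variant with a locally chosen
  minimum inter-event time.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Agents that seek the average of their initial states can save
communication by broadcasting only when their own error becomes large
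compared with the disagreement they perceive. The simplest such rule is
static: it uses no clock, no internal variable, and no global
parameter. Its difficulty is that one broadcast can make the threshold
of a neighbor collapse, so that events might accumulate in finite time
(Zeno behavior). Our goal is to determine exactly for which thresholds
the static rule is correct, and to bound how fast it converges.

\emph{Literature review:} The underlying continuous-time algorithm is
that of \citet{OM04}, under which the squared disagreement $V$ decays
at rate at least $2\lambda_2$, where $\lambda_2$ is the algebraic
connectivity. Event-triggered versions include
\citep{DFJ12,SDJ13}, and a static trigger that uses only broadcast
values appears in \citep{G13} for undirected graphs. The closest work
to ours is \citep{NC16}, which treats weight-balanced digraphs with
parameters $\sigma_i\in(0,1)$. It adds a clock-based rebroadcast
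trigger to exclude Zeno behavior, and its Theorem~5.3 shows that $V$
then decays at rate
\begin{align}\label{eq:oldrate}
  \frac{(1-\sigma_{\max})\,\lambda_2}
  {\big(1+\sqrt{\sigma_{\max}\lambda_N/(2d_{\min})}\big)^2},
\end{align}
in the notation of Sections~\ref{se:prelim} and~\ref{se:statement}.
Its Remark~5.2 poses the necessity of the added trigger as an open
problem.

The later works we know of avoid this question. \citet{YLC14} and
\citet{XNT19} keep the rebroadcast trigger, and the survey
\citep{NGC19} states convergence of the static laws only for non-Zeno
trajectories. \citet{YLDJ19} exclude Zeno behavior by adding internal
dynamics. \citet{DAH17} enforce a minimum inter-event time using global
parameters. \citet{BN21} give a fully distributed dynamic trigger with
asymptotic convergence and any minimum inter-event time below the
reciprocal of the agent's degree. Zeno executions are known for other
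consensus triggers, namely those based on combined relative
measurements \citep{SHAD18} and those designed for finite-time
consensus \citep{YC21}.

\emph{Statement of contributions:} We show that the static law, with a
common parameter $\sigma$ and no added trigger, is Zeno-free and
convergent on all weight-balanced, strongly connected digraphs \emph{if
  and only if} $\sigma\le1$. The positive results allow different
parameters $\sigma_i\in(0,1]$. Theorem~\ref{th:zeno} bounds the number
of events in any time window, which settles the open problem of
\citep{NC16}. Theorem~\ref{th:rate} shows that
\begin{align*}
  V(t)\le C\exp(-c\lambda_2t)\,V(0)
\end{align*}
with absolute constants $c,C>0$. By contrast, \eqref{eq:oldrate} tends
to zero as $\sigma_{\max}\to1$ or $\lambda_N/d_{\min}\to\infty$. On
undirected graphs we obtain $C=c=1$. Theorem~\ref{th:dwell} adds a
waiting time, which gives the range of minimum inter-event times of
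\citep{BN21} together with an exponential rate. Finally,
Theorem~\ref{th:counter} provides a counterexample for every
$\sigma>1$.

\section{Preliminaries}\label{se:prelim}

We write $\|\cdot\|$ for the Euclidean norm and $\Pi$ for the
orthogonal projection of $\real^N$ onto the vectors with zero sum.
Throughout, $\GG$ is a strongly connected digraph on $N\ge2$ vertices,
with weights $w_{ij}\ge0$ and $w_{ii}=0$. It is weight-balanced, that
is, $d_i=\sum_jw_{ij}=\sum_jw_{ji}$, and it is called undirected if
$w_{ij}=w_{ji}$. Its Laplacian is
$L=\operatorname{diag}(d_i)-(w_{ij})$, and
$\lambda_2\le\dots\le\lambda_N$ are the nonzero eigenvalues of
$(L+L^T)/2$. Subscripts $\min$ and $\max$ denote extrema over the
vertices, except that $w_{\min}$ is the smallest positive weight.

For $v\in\real^N$ and a set $S$ of vertices, let
\begin{align*}
  \phi_i(v)=\sum_jw_{ij}(v_j-v_i)^2,\qquad
  |v|_S^2=\sum_{i\in S}\phi_i(v).
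\end{align*}
Both $\phi_i^{1/2}$ and $|\cdot|_S$ are seminorms. When $S$ contains
all vertices we write $|v|_\GG$, and then
\begin{align}\label{eq:poincare}
  |v|_\GG^2=2v^TLv\ge2\lambda_2\|\Pi v\|^2 .
\end{align}
Testing with coordinate vectors gives $\lambda_2\le2d_{\min}$.

\begin{lemma}\longthmtitle{Vectors with a zero entry}\label{le:ground}
  Every $v$ satisfies $|v|_\GG^2\le4\sum_id_iv_i^2$. If some entry of
  $v$ is zero, then $|v|_\GG^2\le4(1-\gamma)\sum_id_iv_i^2$, where
  $\gamma=w_{\min}/(4N\sum_id_i)$.
\end{lemma}
\begin{pf}
  Let $Q=\sum_{i,j}w_{ij}(v_i+v_j)^2$. Weight balance gives
  $|v|_\GG^2+Q=4\sum_id_iv_i^2$. If $v_k=0$, then $|v_i|$ is at most
  the sum of $|v_a+v_b|$ over the edges $(a,b)$ of a simple path from
  $i$ to $k$. Hence $v_i^2\le NQ/w_{\min}$ for all $i$, and so
  $Q\ge4\gamma\sum_id_iv_i^2$. \qed
\end{pf}

\section{Problem statement}\label{se:statement}

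Agent $i$ has a state $x_i\in\real$ and holds the value $\hat x_i$ that
it last broadcast. The network evolves according to
\begin{align}\label{eq:dyn}
  \dot x=z=-L\hat x,\qquad \hat x(0)=x(0).
\end{align}
The average of the states is conserved, and we subtract it so that it
equals zero. We set
\begin{align*}
  V=\tfrac12\|x\|^2,\quad e=x-\hat x,\quad
  \phi_i=\phi_i(\hat x),\quad \Phi=\sum_i\phi_i .
\end{align*}
By the Cauchy--Schwarz inequality, $z_i^2\le d_i\phi_i$. Given
$\sigma_i>0$, agent $i$ is \emph{enabled} if
\begin{align}\label{eq:trigger}
  e_i\ne0\quad\text{and}\quad 4d_ie_i^2\ge\sigma_i\phi_i .
\end{align}
This is equivalent to the pair of static triggers of \citep{NC16}.

Under the \emph{static law}, whenever some agent is enabled, a nonempty
set of enabled agents broadcast, which sets their errors to zero. Such
rounds are repeated at the same instant until no agent is enabled.
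Each agent broadcasts at most once per instant, so there are at most
$N$ rounds. The sets may be chosen arbitrarily. An \emph{event time} is
an instant at which some agent broadcasts, and we count $t=0$ as one.
Signals take their values after the last round, so
\begin{align}\label{eq:inv}
  4d_ie_i^2\le\sigma_i\phi_i\quad\text{for all $i$ and $t$.}
\end{align}
After the last round, each agent either satisfies \eqref{eq:inv}
strictly or has $e_i=\phi_i=z_i=0$. The next event time, if there is
one, is therefore strictly later. An execution is thus defined on a
maximal interval $[0,T)$, and $T<\infty$ only if event times accumulate
at $T$. In that case the execution is \emph{Zeno}.

As in \citep{NC16}, we work with the derivative of $V$. Define
\begin{align*}
  \ell_i=\tfrac12\phi_i-e_iz_i,\qquad
  u_{ij}=\hat x_j-\hat x_i-2e_i .
\end{align*}
Substituting $x=\hat x+e$ in $\dot V=x^Tz$ gives
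\begin{align}\label{eq:Vdot}
  \dot V=-\sum_i\ell_i
  =-\frac12\sum_{i,j}w_{ij}u_{ij}(u_{ij}+2e_i).
\end{align}
We have $\sum_jw_{ij}u_{ij}^2=\phi_i-4e_iz_i+4d_ie_i^2$. If
$\sigma_i\le1$, then \eqref{eq:inv} yields
\begin{align}\label{eq:ell}
  \frac{1-\sqrt{\sigma_i}}2\,\phi_i\le\ell_i\le\phi_i,\qquad
  \sum_jw_{ij}u_{ij}^2\le4\ell_i .
\end{align}
If $\sigma_{\max}\le1$, then \eqref{eq:poincare}, \eqref{eq:inv} and
$\lambda_2\le2d_{\min}$ also give
\begin{align}\label{eq:VPhi}
  \|e\|^2\le\frac{\Phi}{2\lambda_2},\qquad
  V\le\|\Pi\hat x\|^2+\|e\|^2\le\frac{\Phi}{\lambda_2}.
\end{align}

\section{Analysis of the number of events}\label{se:zeno}

In this section $\sigma_{\max}\le1$. We set
\begin{align*}
  \kappa=\sqrt{\sigma_{\max}(1-\gamma)}<1,\qquad
  h=\frac{(1-\kappa)\sqrt{\sigma_{\min}}}{5d_{\max}} .
\end{align*}
The key observation is that, within time $h$, the agents that are
active cannot all broadcast and then all broadcast again.

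\begin{lemma}\longthmtitle{No two consecutive sweeps}\label{le:sweep}
  Let $s$ be an event time, let $s<s'<t\le s+h$ with $t<T$, and let $S$
  be the set of agents that broadcast in $(s,t]$. If $S\ne\emptyset$,
  then some agent of $S$ is silent in $(s,s']$ or in $(s',t]$.
\end{lemma}
\begin{pf}
  Suppose not. Let $R$ be the maximum of $|\hat x|_S$ on $[s,t)$. It is
  attained at an event time $r\in[s,t)$. We have $R>0$, because an
  agent must move between two of its broadcasts. Put
  $\omega_i=\int_s^t|z_i|$ for $i\in S$ and $\omega_i=0$ otherwise.
  Then
  \begin{align}\label{eq:omega}
    \sum_id_i\omega_i^2\le h\sum_{i\in S}d_i^2\int_s^t\phi_i
    \le(hd_{\max}R)^2 .
  \end{align}
  Define $y_j=x_j(r)$ for $j\in S$ and $y_j=\hat x_j(r)$ otherwise.

  Fix $i\in S$, and let $v$ be the vector of held values just before a
  round in $(s',t]$ in which $i$ broadcasts. For $j\in S$, the entry
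  $v_j$ is a value taken by $x_j$ in $(s,t]$. For $j\notin S$, it
  equals $y_j$. Hence $|v_j-y_j|\le\omega_j$ for all $j$. The error of
  $i$ before this round has modulus at most $\omega_i$, so
  \eqref{eq:trigger} gives $\phi_i(v)\le4d_i\omega_i^2/\sigma_{\min}$.
  By the triangle inequality,
  \begin{align*}
    \phi_i(y)^{1/2}\le
    \Big(\frac2{\sqrt{\sigma_{\min}}}+1\Big)\sqrt{d_i}\,\omega_i
    +\Big(\sum_jw_{ij}\omega_j^2\Big)^{1/2}.
  \end{align*}
  Taking the Euclidean norm over $i\in S$, and using weight balance and
  \eqref{eq:omega}, we obtain
  \begin{align*}
    |y|_S\le\frac{4hd_{\max}R}{\sqrt{\sigma_{\min}}}
    =\frac45(1-\kappa)R .
  \end{align*}
  The vector $y-\hat x(r)$ equals $e(r)$ on $S$ and vanishes elsewhere.
  It has a zero entry because $r$ is an event time.
  Lemma~\ref{le:ground} and \eqref{eq:inv} then give
  $|y-\hat x(r)|_S\le\kappa R$. Therefore
  $R\le\frac45(1-\kappa)R+\kappa R<R$, a contradiction. \qed
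\end{pf}

\begin{theorem}\longthmtitle{No Zeno behavior under the static
    law}\label{th:zeno}
  If $\sigma_i\in(0,1]$ for all $i$, then every execution of the static
  law is defined on $[0,\infty)$, and every closed interval of length
  $h$ contains at most $2^N$ event times.
\end{theorem}
\begin{pf}
  Let $s$ be an event time and let $s\le t\le s+h$ with $t<T$. We claim
  that if at most $m$ agents broadcast in $(s,t]$, then $(s,t]$ contains
  at most $2^m-1$ event times. This is clear for $m=0$.

  For the induction step, let $S\ne\emptyset$ be the set of these
  agents, and let $s'$ be the first time by which all of them have
  broadcast in $(s,t]$. Fewer than $m$ agents broadcast in $(s,s')$. By
  Lemma~\ref{le:sweep}, the same is true in $(s',t]$. Since $s'$ is an
  event time, the induction hypothesis bounds the total by
  $2(2^{m-1}-1)+1=2^m-1$.

  Taking $m=N$, and taking for $s$ the first event time of the given
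  interval, proves the bound. In particular, event times cannot
  accumulate. \qed
\end{pf}

\begin{remark}\longthmtitle{No minimum inter-event time}\label{re:miet}
  {\rm A bound of this type cannot be upgraded to a positive minimum
    inter-event time. Let $\sigma_i=4\theta^2\le1$ for all $i$. Join a
    center with state $0$ to three leaves with states $1$ and
    $\mu\pm\nu$, by undirected edges of weights $1,\frac12,\frac12$. For
    small $\eps>0$, choose $\mu$ and $\nu$ so that
    \begin{align*}
      \theta(1+\mu)+\eps(1-\theta+\mu)&=1-\theta,\\
      \theta^2\big((1-\theta)^2+\mu^2+\nu^2\big)&=2(1-\theta)^2 .
    \end{align*}
    This is possible because $\theta\mu\to1-2\theta$ as $\eps\to0$. The
    first leaf broadcasts $1-\theta$ at time $\theta$. The center
    broadcasts the same value at time $\theta+\eps$, which enables the
    first leaf again. \oprocend}
\end{remark}

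\section{Analysis of the convergence rate}\label{se:rate}

We first give the explicit rates that follow from pointwise estimates.

\begin{proposition}\longthmtitle{Explicit rates}\label{pr:explicit}
  Let $\sigma_{\max}\le1$ and $\rho=\sqrt{\sigma_{\max}}$. Under the
  static law,
  \begin{align*}
    \dot V\le-\frac{2(1-\rho)\lambda_2}
    {\big(1+\rho\sqrt{\lambda_2/(2d_{\min})}\big)^2}\,V .
  \end{align*}
  If $\GG$ is undirected, then also
  $\dot V\le-2\lambda_2V/(1+\rho)\le-\lambda_2V$.
\end{proposition}
\begin{pf}
  By \eqref{eq:Vdot} and \eqref{eq:ell}, $\dot V\le-(1-\rho)\Phi/2$.
  The first claim follows because
  \begin{align*}
    \sqrt{2V}\le\|\Pi\hat x\|+\|e\|\le
    \sqrt{\frac{\Phi}{2\lambda_2}}+\rho\sqrt{\frac{\Phi}{4d_{\min}}} .
  \end{align*}
  Lemma~\ref{le:ground} gives $|e|_\GG\le\rho|\hat x|_\GG$, and hence
  $|x|_\GG\le(1+\rho)|\hat x|_\GG$. If $L$ is symmetric, polarization
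  yields
  \begin{align*}
    -4\dot V=4x^TL\hat x&=|x|_\GG^2+|\hat x|_\GG^2-|e|_\GG^2\\
    &\ge|x|_\GG^2+(1-\rho^2)|\hat x|_\GG^2\ge\frac{2|x|_\GG^2}{1+\rho}.
  \end{align*}
  Now apply \eqref{eq:poincare}. \qed
\end{pf}

The first rate always exceeds \eqref{eq:oldrate} when $\rho<1$, but it
still vanishes at $\rho=1$. For directed graphs we therefore need an
argument that integrates over time. It starts from a qualitative fact.

\begin{lemma}\longthmtitle{Square integrability}\label{le:L2}
  If $\sigma_{\max}\le1$, then $x$, $\hat x$ and $e$ are square
  integrable on $[0,\infty)$ under the static law.
\end{lemma}
\begin{pf}
  We have $\Phi/2=-(\Pi\hat x)^Tz\le\|z\|\sqrt{\Phi/(2\lambda_2)}$, so
  $\|z\|^2\ge\lambda_2\Phi/2\ge\lambda_2^2V/2$. If $(t,t+\delta)$
  contains no event time, then $V$ is a nonincreasing quadratic there,
  with second derivative $\|z\|^2$. Hence
  \begin{align}\label{eq:gap}
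    V(t+\delta)\le V(t)-\frac{\delta^2}2\|z\|^2
    \le\Big(1-\frac{\lambda_2^2\delta^2}4\Big)V(t).
  \end{align}
  By Theorem~\ref{th:zeno}, every interval of length $h$ contains such a
  subinterval with $\delta=h/(2^N+1)$. So $V$ decays exponentially.

  Let $s$ be the last event time not exceeding $t$.
  Lemma~\ref{le:ground} gives
  $\Phi(t)^{1/2}=|\hat x(s)|_\GG\le|x(s)|_\GG/(1-\kappa)$. By
  \eqref{eq:gap}, either $V(s)=0$ or $t-s\le2/\lambda_2$. So $\Phi$
  decays exponentially as well, and \eqref{eq:VPhi} completes the
  proof. \qed
\end{pf}

By \eqref{eq:ell}, little is dissipated only if the $u_{ij}$ are small.
In that case the signal $\hat x_j$ received by agent $i$ consists of
exponential ramps, while the signal $\hat x_i$ that it sends is a
staircase. We use a functional that detects this difference and that
cancels when summed over a balanced network. It is a nonlinear variant
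of the classical Haar square function.

Let $\|\cdot\|_2$ be the norm of $L^2(0,\infty)$, and let $a$ range
over the integer powers of two. Define
\begin{align*}
  M_af(t)&=\frac1a\int_t^{t+a}f,\\
  D_af(t)&=M_af(t+a)-M_af(t),\\
  J_af(t)&=\big(D_af(t),\,D_af(t+2a)\big).
\end{align*}
The parallelogram law gives
$4\|M_{2a}f\|_2^2+\|D_af\|_2^2\le4\|M_af\|_2^2$. Thus, for every power
of two $A$,
\begin{align}\label{eq:LP}
  \sum_{a\ge A}\|D_af\|_2^2\le4\|M_Af\|_2^2\le4\|f\|_2^2 ,
\end{align}
and the last bound also holds for the sum over all $a$. Let
$G(\xi,\zeta)=\xi^2\zeta^2/(\xi^2+\zeta^2)$, with $G(0,0)=0$. Then
\begin{align*}
  \tfrac12\min(\xi^2,\zeta^2)\le G(\xi,\zeta)\le\min(\xi^2,\zeta^2).
\end{align*}
The gradient of $G$ is homogeneous of degree one and smooth away from
the origin, so it is globally Lipschitz. Finally, set
\begin{align*}
  \Psi_a(f)=\int_0^\infty G(J_af(t))\,dt,\qquad \Psi=\sum_a\Psi_a .
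\end{align*}
By \eqref{eq:LP}, $0\le\Psi(f)\le4\|f\|_2^2$. In this section and the
next, $c$ and $C$ denote positive absolute constants that may change
from line to line, and $C_A$ depends only on $A$.

\begin{proposition}\longthmtitle{Error estimate for arbitrary broadcast
    times}\label{pr:key}
  Let $\dot x=-L\hat x$ on $[0,\infty)$, with any locally finite sets
  of broadcast times and any initial error. Assume that $x$ and
  $\hat x$ are square integrable, and put
  \begin{align*}
    E^2=\sum_id_i\|e_i\|_2^2,\qquad U^2=\sum_{i,j}w_{ij}\|u_{ij}\|_2^2 .
  \end{align*}
  Then $E^2\le C(U^2+\|e(0)\|^2)$.
\end{proposition}
\begin{pf}
  Fix $i$, and write $d=d_i$, $p_j=w_{ij}/d$ and
  $\bar u=\sum_jp_ju_{ij}$. Then
  \begin{align}\label{eq:local}
    \dot x_i=d(2e_i+\bar u),\quad \hat x_i=x_i-e_i,\quad
    \hat x_j=x_i+e_i+u_{ij}.
  \end{align}
  With $\Lambda=\sum_jp_j\|u_{ij}\|_2^2+e_i(0)^2/d$, we claim that
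  \begin{align}\label{eq:claim}
    c\|e_i\|_2^2\le{}&\sum_jp_j\Psi(\hat x_j)-\Psi(\hat x_i)\notag\\
    &+\frac1d\sum_a\big(D_ax_i(0)\big)^2+C\Lambda .
  \end{align}
  Dilating time by a power of two multiplies all terms of
  \eqref{eq:claim} by the same factor, so we may assume $1\le d<2$. Let
  $A\ge2$ be a power of two, to be chosen below.

  \emph{Step 1: decomposition of the error.} The broadcasts of $i$
  divide $[0,\infty)$ into intervals, on each of which
  $\dot e_i=2de_i+d\bar u$. Call an interval \emph{short} if its length
  is less than $4A$ and \emph{long} otherwise, and let $B$ be the union
  of the short ones. On a bounded long interval with right endpoint
  $t_k$, put
  \begin{align*}
    b_k=e_i(t_k^-),\qquad \pi(t)=b_k\exp(2d(t-t_k)),
  \end{align*}
  and put $\pi=0$ elsewhere. Let $\beta^2=\sum_kb_k^2$.

  On a long interval $I$, solve for $e_i$ backward from the right
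  endpoint. If $I$ is unbounded, solve from infinity, using
  $e_i\in L^2$. Young's convolution inequality gives
  $\|e_i-\pi\|_{L^2(I)}\le\frac12\|\bar u\|_{L^2(I)}$. On a short
  interval, solve forward from the left endpoint, where $e_i=0$ unless
  that endpoint is $0$. Together with \eqref{eq:local}, this gives
  \begin{align}\label{eq:decomp}
    \|e_i-\pi\|_2^2+\|e_i1_B\|_2^2+\|\dot x_i1_B\|_2^2\le C_A\Lambda .
  \end{align}
  Since $c\beta^2\le\|\pi\|_2^2\le\beta^2/4$, we find that $\beta$ is
  finite and that $\|e_i\|_2^2\le\beta^2+C_A\Lambda$.

  \emph{Step 2: the received signals at scale one.} On $[t_k-5,t_k)$,
  the signal $\hat x_j$ is a constant plus $2\pi+r_j$, where
  $r_j=2(e_i-\pi)+u_{ij}$. For $t\in[t_k-5,t_k-4]$, both entries of
  $J_1(2\pi)(t)$ have modulus at least $c|b_k|$. Therefore
  $G(J_1\hat x_j(t))\ge cb_k^2-\|J_1r_j(t)\|^2$. Integrating over these
  disjoint intervals gives
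  \begin{align}\label{eq:one}
    \sum_jp_j\Psi_1(\hat x_j)\ge c\beta^2-C_A\Lambda .
  \end{align}

  \emph{Step 3: the sent signal at scales $a<A$.} Let
  $f(t)=\int_0^t\dot x_i1_B-e_i(t)1_B(t)$. The function $\hat x_i-f$ is
  constant on each interval and continuous at the right endpoints of
  the short ones. It can thus jump only at the times $t_k$, which are
  at least $4A$ apart. For $a<A$ and every $t$, one of the two entries
  of $J_a(\hat x_i-f)(t)$ therefore vanishes, and so
  $G(J_a\hat x_i)\le\|J_af\|^2$. Moreover,
  $\|D_af\|_2\le a\|\dot x_i1_B\|_2+\|D_a(e_i1_B)\|_2$. By
  \eqref{eq:LP} and \eqref{eq:decomp},
  \begin{align}\label{eq:small}
    \sum_{a<A}\Psi_a(\hat x_i)\le C_A\Lambda .
  \end{align}

  \emph{Step 4: scales $a\ge A$.} Expand $G(J_a\hat x_j)$ and
  $G(J_a\hat x_i)$ to first order about $J_ax_i$. By \eqref{eq:local},
  the linear terms of $\sum_jp_jG(J_a\hat x_j)-G(J_a\hat x_i)$ add up
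  to
  \begin{align*}
    \nabla G(J_ax_i)\cdot J_a(2e_i+\bar u)
    =\frac1d\,\big(G(J_ax_i)\big)' .
  \end{align*}
  Since $J_ax_i(t)\to0$ as $t\to\infty$, integration yields
  \begin{align}\label{eq:large}
    &\sum_jp_j\Psi_a(\hat x_j)-\Psi_a(\hat x_i)
    \ge-\frac1d\big(D_ax_i(0)\big)^2\notag\\
    &\qquad-C\Big(\|D_ae_i\|_2^2+\sum_jp_j\|D_au_{ij}\|_2^2\Big).
  \end{align}
  The piece $\pi_k$ of $\pi$ that ends at $t_k$ has $L^1$ norm at most
  $|b_k|/2$, so $\|M_A\pi_k\|_2^2\le b_k^2/(4A)$. A window of length
  $A$ meets at most two long intervals, and hence
  $\|M_A\pi\|_2^2\le\beta^2/(2A)$. By \eqref{eq:LP} and
  \eqref{eq:decomp},
  \begin{align*}
    \sum_{a\ge A}\Big(\|D_ae_i\|_2^2+\sum_jp_j\|D_au_{ij}\|_2^2\Big)
    \le\frac{4\beta^2}A+C_A\Lambda .
  \end{align*}
  Now sum \eqref{eq:large} over $a\ge A$, and use \eqref{eq:one},
  \eqref{eq:small} and $\Psi_a\ge0$ for the remaining scales. This
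  gives
  \begin{align*}
    &\sum_jp_j\Psi(\hat x_j)-\Psi(\hat x_i)
    +\frac1d\sum_a\big(D_ax_i(0)\big)^2\\
    &\qquad\ge\Big(c-\frac CA\Big)\beta^2-C_A\Lambda .
  \end{align*}
  Taking for $A$ a large absolute constant proves \eqref{eq:claim}.

  \emph{Step 5: summation over the network.} Multiply \eqref{eq:claim}
  by $d_i$ and sum over $i$. The terms in $\Psi$ cancel by weight
  balance, leaving
  \begin{align*}
    cE^2\le\sum_a\|D_ax(0)\|^2+C(U^2+\|e(0)\|^2).
  \end{align*}
  The signals $D_ax$ and $D_a\hat x$ satisfy the same linear
  differential equation as $x$ and $\hat x$, so the identity
  \eqref{eq:Vdot} applies to them. Integrating it gives
  \begin{align*}
    \|D_ax(0)\|^2=\sum_{i,j}w_{ij}\int_0^\infty
    D_au_{ij}\,(D_au_{ij}+2D_ae_i)\,dt .
  \end{align*}
  By \eqref{eq:LP} and the Cauchy--Schwarz inequality, the sum of these
  terms over $a$ is at most $4U^2+8UE$. Since $E$ is finite, the result
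  follows. \qed
\end{pf}

\begin{theorem}\longthmtitle{Uniform exponential convergence to average
    consensus}\label{th:rate}
  There are absolute constants $c,C>0$ with the following property. On
  every weight-balanced, strongly connected digraph, and for all
  $\sigma_i\in(0,1]$, every execution of the static law satisfies
  \begin{align*}
    V(t)\le C\exp(-c\lambda_2t)\,V(0),\qquad t\ge0 .
  \end{align*}
\end{theorem}
\begin{pf}
  Let $F(s)=\int_s^\infty\Phi$. By Lemma~\ref{le:L2}, we may apply
  Proposition~\ref{pr:key} on $[s,\infty)$. Since
  $\phi_i\le2\sum_jw_{ij}u_{ij}^2+8d_ie_i^2$, we obtain
  \begin{align}\label{eq:F}
    F(s)\le C(U^2+\|e(s)\|^2),
  \end{align}
  where $U$ is computed on $[s,\infty)$. By \eqref{eq:Vdot} and
  \eqref{eq:ell}, $U^2\le4V(s)$. In particular $F(0)\le CV(0)$, and
  \eqref{eq:VPhi} gives $F\le C\Phi/\lambda_2=-C\dot F/\lambda_2$ almost
  everywhere. Hence $F(s)\le C\exp(-c\lambda_2s)V(0)$. Finally,
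  $V(s)=\int_s^\infty\sum_i\ell_i\le F(s)$. \qed
\end{pf}

\begin{remark}\longthmtitle{The law with the rebroadcast trigger}
  {\rm The proofs of Proposition~\ref{pr:explicit} and
    Theorem~\ref{th:rate} use only \eqref{eq:inv}, the absence of Zeno
    behavior, and square integrability. For $\sigma_{\max}<1$, the last
    property follows from \eqref{eq:Vdot}--\eqref{eq:VPhi}. Both rates
    therefore also hold for the original algorithm of \citep{NC16}.
    \oprocend}
\end{remark}

\section{Coordination with a minimum inter-event time}\label{se:dwell}

In view of Remark~\ref{re:miet}, a minimum inter-event time requires a
change in the law. We use the familiar device of a waiting time. Fix
$\tau\in(0,1)$. After time $0$, and after each of its broadcasts, agent
$i$ is disabled for a \emph{waiting period} of length $\tau/d_i$. At all
other times it follows \eqref{eq:trigger}. The resulting inter-event
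bound $\tau/d_i$ is the one that \citet{BN21} obtain with a dynamic
trigger.

\begin{theorem}\longthmtitle{Exponential convergence with a waiting
    time}\label{th:dwell}
  For all $\sigma_i\in(0,1)$ and $\tau\in(0,1)$, every execution of
  this law satisfies
  \begin{align*}
    V(t)\le\frac C{1-\tau}\exp\big(-c(1-\tau)\lambda_2t\big)\,V(0),
  \end{align*}
  where $c,C>0$ are absolute constants.
\end{theorem}
\begin{pf}
  Outside the waiting periods of $i$, \eqref{eq:inv} and \eqref{eq:ell}
  hold for $i$. On an initial segment $I=[t_0,t]$ of a waiting period,
  we have $e_i(t)^2\le\tau\int_I\phi_i$ and
  $\int_Ie_iz_i=e_i(t)^2/2$. Consequently,
  \begin{gather*}
    \frac{1-\tau}2\int_I\phi_i\le\int_I\ell_i\le\frac12\int_I\phi_i,
    \qquad d_i\int_Ie_i^2\le\int_I\phi_i,\\
    \int_I\sum_jw_{ij}u_{ij}^2\le10\int_I\phi_i
    \le\frac{20}{1-\tau}\int_I\ell_i .
  \end{gather*}
  Since $\int_0^t\sum_i\ell_i\le V(0)$ and $\sigma_{\max}<1$, the
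  function $\Phi$ is integrable. So $e$, $x$ and $\hat x$ are square
  integrable, and \eqref{eq:F} holds.

  Let $\Delta=2/\lambda_2\ge1/d_{\min}$. Put $F(s)=F(0)$ for $s<0$, and
  $H(s)=F(s-\Delta)-F(s)$. For each agent that is waiting at time $s$,
  apply the bounds above from the start of its waiting period, which
  lies in $[s-\Delta,s]$. This gives
  \begin{gather*}
    U^2\le\frac{20}{1-\tau}\big(V(s)+H(s)\big),\\
    \max\{V(s),\|e(s)\|^2\}\le\Phi(s)/\lambda_2+H(s).
  \end{gather*}
  By \eqref{eq:F}, we get $(1-\tau)F(0)\le CV(0)$ and
  $(1-\tau)F(s)\le C(\Phi(s)/\lambda_2+H(s))$. Averaging the latter over
  $s\in[r+\Delta,r+2\Delta]$, for $r\ge0$, yields
  \begin{align*}
    (1-\tau)F(r+2\Delta)\le C\big(F(r)-F(r+2\Delta)\big).
  \end{align*}
  Thus $F$ decays at the claimed rate. Finally,
  $V(s)\le\sum_i\int_s^\infty(\phi_i+d_ie_i^2)\le2F(s-\Delta)$. \qed
\end{pf}

The factor $1-\tau$ in the exponent cannot be removed. For two agents
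joined by an edge of unit weight, and $\tau\ge1/2$, the difference of
the states is multiplied by $1-2\tau$ every $\tau$ time units.

\section{Failure of the static law for $\sigma>1$}\label{se:counter}

We now show that the range of Theorem~\ref{th:zeno} is exact. In this
section, each round consists of all agents that are enabled.

\begin{theorem}\longthmtitle{Sharpness of the range}\label{th:counter}
  Let $\sigma_i=\sigma$ for all $i$. If $1<\sigma<4$, there are a
  connected undirected graph and an initial condition for which the
  execution of the static law is Zeno. If $\sigma\ge4$, there are such
  a graph and initial condition for which it does not converge.
\end{theorem}
\begin{pf}
  Two agents joined by an edge broadcast simultaneously, and each event
  multiplies the difference of their states by $1-\sqrt\sigma$. This
  settles the case $\sigma\ge4$.

  Let $1<\sigma<4$. We build five pairs of agents that broadcast in
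  turn, with rapidly shrinking values, and then attach further agents
  that start this cycle from zero errors. Below, $\eta>0$ is small, and
  the constants in $O(\cdot)$ depend only on $\sigma$.

  \emph{Step 1: the core.} Put $p=(4/\sigma-1)/3\in(0,1)$ and
  $q=(1-p)/5$. The core agents are $(a,\pm)$, with $a\in\mathbb Z_5$.
  We place the following edges:
  \begin{itemize}
  \item weight $p$ between $(a,+)$ and $(a,-)$;
  \item weight $q/2$ between each agent of pair $a$ and each agent of
    pair $a+1$;
  \item weight $q$ between the agents of equal sign in pairs $a$ and
    $a+2$;
  \item weight $q$ between each core agent and a private \emph{helper}.
  \end{itemize}
  Every core agent has degree $p+5q=1$. Suppose that the helpers hold
  $0$, and that $(a,\pm)$ has state $\pm y_a$ and holds $\pm\hat y_a$.
  Since $4p+5q=4/\sigma$, both agents of pair $a$ obey
  \begin{align}
    \dot y_a&=-(1+p)\hat y_a+q(\hat y_{a+2}+\hat y_{a+3}),
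    \label{eq:core}\\
    \phi_a&=\frac4\sigma\hat y_a^2+q\sum_{b\ne a}\hat y_b^2
    -2q\hat y_a(\hat y_{a+2}+\hat y_{a+3}).\label{eq:corephi}
  \end{align}

  \emph{Step 2: the broadcast values.} We seek $\alpha_0=1$ and
  $\alpha_{k+1}=-\eps_k\alpha_k$ such that, for all $k\ge0$,
  \begin{align}\label{eq:thr}
    \frac4\sigma(\alpha_{k+5}-\alpha_k)^2={}&\frac4\sigma\alpha_k^2
    +q\sum_{m=1}^4\alpha_{k+m}^2\notag\\
    &-2q\alpha_k(\alpha_{k+2}+\alpha_{k+3}).
  \end{align}
  With $P_m=\eps_k\cdots\eps_{k+m-1}$, this reads
  $2qP_2=qP_1^2+2qP_2H_k$, where
  \begin{align*}
    H_k=\frac{q(P_2^2+P_3^2+P_4^2+2P_3)-\frac4\sigma(2P_5+P_5^2)}{2qP_2}
  \end{align*}
  is a fixed polynomial in $\eps_k,\dots,\eps_{k+4}$ with no constant
  term. So \eqref{eq:thr} is equivalent to
  $\eps_{k+1}=\eps_k/(2(1-H_k))$.

  The set of sequences with $\frac12\le2^k\eps_k/\eta\le2$ for all $k$
  is convex, and it is compact in the product topology. On this set,
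  $H_j=O(\eta2^{-j})$. For small $\eta$, the continuous map
  \begin{align*}
    (\eps_k)_{k\ge0}\mapsto
    \Big(\eta2^{-k}\prod_{j<k}(1-H_j)^{-1}\Big)_{k\ge0}
  \end{align*}
  therefore sends the set into itself. By the Schauder--Tychonoff
  theorem, a continuous self-map of a nonempty compact convex subset of
  a locally convex space has a fixed point. This fixed point solves
  \eqref{eq:thr} and satisfies $\eps_k=\eta2^{-k}(1+O(\eta))$.

  \emph{Step 3: the event times.} We seek durations $\delta_k>0$ and
  set $t_k=\delta_1+\dots+\delta_k$, with $t_0=0$. During \emph{phase}
  $k\ge1$, which is the interval $[t_{k-1},t_k)$, pair $m$ holds
  $\alpha_m$ for $k\le m\le k+4$. Indices of pairs are read modulo $5$.
  Let $y$ solve \eqref{eq:core} with $y_k(t_k)=\alpha_{k+5}$ for
  $0\le k\le4$. We need this equality for all $k$.

  On $[t_k,t_{k+5})$, pair $k$ holds $\alpha_{k+5}$. Pair $k+2$ holds
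  $\alpha_{k+2}$ until $t_{k+2}$ and $\alpha_{k+7}$ afterwards. Pair
  $k+3$ holds $\alpha_{k+3}$ and then $\alpha_{k+8}$. Integrating
  \eqref{eq:core}, the requirement becomes
  \begin{align*}
    \delta_{k+1}+\delta_{k+2}+\sum_{m=1}^5c_{km}\delta_{k+m}
    =\frac{\alpha_{k+10}-\alpha_{k+5}}{q\alpha_{k+2}},\quad k\ge0,
  \end{align*}
  where the coefficients $c_{km}=O(\eta)$ do not depend on the
  durations. The right-hand side is $b\,8^{-k}(1+O(\eta))$, with
  $b=\eta^3/(2^9q)$. Writing $\delta_{k+1}=b\,8^{-k}\xi_k$, we obtain
  \begin{align*}
    (I+\tfrac18\mathcal S+\mathcal R)\xi=\mathbf 1+O(\eta)
  \end{align*}
  in $\ell^\infty$, where $\mathcal S$ is the left shift and
  $\mathcal R$ has norm $O(\eta)$. A Neumann series gives a solution
  with $\xi_k=\frac89+O(\eta)>0$. Thus $t_k$ increases to a limit
  $t_\infty=O(\eta^3)$.

  \emph{Step 4: the core follows the static law.} After $t_{k-1}$, all
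  speeds in \eqref{eq:core} are at most $2|\alpha_k|$, and each $y_a$
  takes the value $\alpha_{m+5}$ at some time $t_m$ with $m\ge k$.
  Hence $y_a=O(\eta)\alpha_k$ on $[t_{k-1},t_k]$ for all $a$.

  In phase $k$, a core agent outside pair $k$ therefore has error
  $O(\eta)\alpha_k$. It holds a value $O(\eta)\alpha_k$ and is joined to
  an agent holding $\pm\alpha_k$ by an edge of weight at least $q/2$.
  For small $\eta$ it is not enabled during the phase, nor in the first
  round at $t_k$.

  For pair $k$, both $y_k-\alpha_k$ and its derivative have the sign of
  $-\alpha_k$. The modulus of the error thus increases strictly. By
  \eqref{eq:corephi} and \eqref{eq:thr}, it reaches the threshold
  exactly at $t_k$. The pair then broadcasts $\pm\alpha_{k+5}$, which
  starts phase $k+1$. We now fix $\eta$ small enough for all of the
  above and for $t_\infty\le1$.

  \emph{Step 5: starting from zero errors.} In phase~$1$, the right-hand
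  side of \eqref{eq:core} is nonzero, because one of its three terms
  dominates. So there is $t^*\in(t_0,t_1)$ at which all core errors are
  nonzero. For a core agent, let $g$, $Y\ne g$ and $z^*$ be its held
  value, state and velocity at $t^*$. Given a small $s>0$, define $v$,
  $W$, $d$ and $\nu>0$ by
  \begin{gather*}
    qv=\frac{Y-g}s-z^*,\qquad d=2W+q=\frac1s+\frac{qg}v,\\
    q(g-v)^2+2W(v^2+\nu^2)=\frac4\sigma\,dv^2 .
  \end{gather*}
  As $s\to0$, we have $|v|\to\infty$, $W\to\infty$ and
  $\nu^2/v^2\to4/\sigma-1>0$, so these definitions make sense.

  Start the core agent at $g$ and its helper at $v$. Attach $2M$ leaves
  to the helper, by edges of weight $W/M$. Start $M$ of them at $\nu$
  and the others at $-\nu$. Do this for each of the ten core agents,
  with the same $s$ and $M$. The resulting graph is connected and
  undirected.

  Until the first broadcast, the core agent has velocity $(Y-g)/s$, and
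  its helper, whose degree is $d$, has velocity $q(g-v)-2Wv=-v/s$. By
  the choice of $\nu$, the helper is first enabled at time $s$, when its
  state is $0$. No other agent is enabled by then if $s<1/2$ and $M$ is
  large. Indeed, before the first broadcast we have
  $4d_ie_i^2\le(2d_it)^2\phi_i$, and $2d_is<1$ for core agents and
  leaves. At time $s$, the helpers therefore broadcast $0$, and the core
  is in the state that it has at $t^*$ in Step~3.

  It remains to check that helpers and leaves stay silent for the next
  $t_\infty-t^*\le1$ time units. A helper has speed at most $q$, so its
  error is at most $1$. Its threshold for $|e_i|$ is at least
  $\nu\sqrt{\sigma W/(2d)}$, which exceeds $1$ when $s$ is small. Fix
  such an $s$. A leaf has threshold $\nu\sqrt\sigma/2$, and its error
  tends to zero uniformly as $M\to\infty$. Fix a large $M$. The core
  then runs through all its phases, and the event times accumulate at
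  $s+t_\infty-t^*$. \qed
\end{pf}

\section{Conclusions}

The static triggers of \citet{NC16} need no safeguard against Zeno
behavior when $\sigma\le1$, and this is the largest range valid for all
networks, even among undirected ones. Throughout that range, the
guaranteed convergence rate is within an absolute factor of the rate
$2\lambda_2$ guaranteed under continuous communication. Two
quantitative questions remain open. We have not optimized the constants
of Theorem~\ref{th:rate}, and the value of $c$ that its proof yields
for directed graphs is small. We also do not know whether the bound
$2^N$ in Theorem~\ref{th:zeno} can be replaced by a polynomial in $N$.

\end{document}
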